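\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Double zeta values, newforms and Hecke eigenvalues]{Double zeta values of levels two and three, newforms and Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N=2,3$, Ma attached two matrices to the motivic double zeta values of level $N$ and even weight $k$. We prove his conjecture that two functional equations characterize the even period polynomials of newforms on $\Gamma_0(N)$, and we show that these polynomials fill out two eigenspaces of one of the matrices, with a single exception in weight $6$. For the other matrix we show that every eigenvalue is real, and that it either comes from the Hecke operator $T_N$, or is an explicit rational number, or is exponentially large in $k$. This proves in all weights an isolation property of the Hecke eigenvalues which Ma observed for $k\leq 100$.
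\end{abstract}
\maketitle

\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 11F67, Secondary 11M32, 11F25.\\
\emph{Keywords:} Double zeta values, period polynomials, newforms, Hecke operators.}

\section{Introduction}

Throughout the paper $N$ is $2$ or $3$. The double zeta values of level $N$ are the sums
\[
\zeta\binom{n_1,n_2}{\xi_1,\xi_2}=\sum_{0<l_1<l_2}\frac{\xi_1^{l_1}\xi_2^{l_2}}{l_1^{n_1}l_2^{n_2}},\qquad \xi_1^N=\xi_2^N=1,\quad (n_2,\xi_2)\neq(1,1).
\]
They have motivic versions $\zeta^{\mathfrak m}$, on whose depth-graded classes Glanois \cite{glanois} defined derivations $\partial_n$ lowering the weight by $n$ and the depth by one.

Fix an even weight $k\geq4$ and put
\[
w=k-2,\qquad I=\{2,4,\dots,w-2\},\qquad c_a=\frac{N^{-a}-1}{N-1},\qquad \xi=e^{2\pi i/N}.
\]
Define two square matrices $M$ and $C$, indexed by $a,j\in I$, by
\begin{equation}\label{matrices}
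M_{a,j}=c_a\,\delta_{j,w-a}+\binom{w-a}{w-j}-\binom{w-a}{j},\qquad C_{a,j}=c_{w-a}M_{a,j}.
\end{equation}
They were introduced by Ma \cite{ma}, who writes $\mathcal C^N_{k,2}$ for $C$ and $\mathcal D^N_{k,2}\cdot\mathcal C^N_{k,2}$ for $M$. Their interest comes from the formula \cite[Lemma 1]{ma}
\begin{equation}\label{coaction}
C_{a,j}=\partial_{a+1}\partial_{w-a+1}\,\zeta^{\mathfrak m}\binom{j+1,\,w-j+1}{\xi,\;\xi^{-1}}.
\end{equation}
Our three theorems use only the definition \eqref{matrices}.

Let $V$ be the space of homogeneous polynomials of degree $w$ in $\mathbb C[x,y]$. We call $p\in V$ even or odd if $p(x,-y)=p$ or $-p$, and antisymmetric if $p(y,x)=-p$. We write $p=p^{\ev}+p^{\od}$ for the splitting into even and odd parts. Let $V_0$ be the span of the monomials $x^ay^{w-a}$ with $a\in I$, and let $\pr:V\to V_0$ delete all other monomials. We identify a row vector $(v_a)_{a\in I}$ with $\sum v_ax^ay^{w-a}$. Right multiplication by $M$ or $C$ is then an operator on $V_0$, which we denote by the same letter.

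The period polynomial of a cusp form $f$ of weight $k$ is
\[
r_f(x,y)=\int_0^{i\infty}f(z)(x-zy)^w\,dz .
\]
For $\varepsilon=\pm1$, let $S_k^{\mathrm{new}}(N)^{\varepsilon}$ be the part of the new subspace of $S_k(\Gamma_0(N))$ on which the Atkin--Lehner involution acts by $\varepsilon$. Put
\[
\begin{split}
L_2p&=p(x,y)-p(y,x)+p(x,x+y)-p(y,x+y),\\
L_3p&=L_2p+p(x,x-y)-p(y,x-y),
\end{split}
\]
and let $W_N^{\varepsilon}$ be the space of even $p\in V$ which satisfy $L_Np=0$ and
\begin{equation}\label{fricke}
p(y,Nx)=-\varepsilon N^{w/2}p(x,y).
\end{equation}
Our first result is Conjecture 3 of \cite{ma} (see Remark \ref{reading} for its wording there).

\begin{Thm}\label{newforms}
For every even $k\geq4$, the map
\[
S_k^{\mathrm{new}}(N)^{\varepsilon}\longrightarrow W_N^{\varepsilon},\qquad f\longmapsto r_f^{\ev},
\]
is an isomorphism.
\end{Thm}

In level one, Baumard and Schneps \cite{bs} showed that the kernel of the corresponding matrix consists precisely of restricted even period polynomials. In levels two and three, Ma \cite[Theorem 2]{ma} showed that newforms give eigenvectors of $M$. We prove the converse.

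\begin{Thm}\label{exact}
For even $k\geq6$ and $(N,k,\varepsilon)\neq(2,6,-1)$, the sequence
\[
0\longrightarrow S_k^{\mathrm{new}}(N)^{\varepsilon}\xrightarrow{\;f\mapsto\pr r_f\;}V_0\xrightarrow{\;(N-1)M+1+\varepsilon N^{-w/2}\;}V_0
\]
is exact.
\end{Thm}

The exception is needed: for $N=2$ and $k=6$ we have $M=(-3/4)$, while $S_6(\Gamma_0(2))=0$.

The matrix $C$ is related to forms of level one. If $f\in S_k(\SL)$ is a Hecke eigenform with $T_Nf=t_N(f)f$, then by \cite[Theorem 1]{ma}
\begin{equation}\label{hecke}
C(\pr r_f)=\lambda_f\,\pr r_f,\qquad \lambda_f=\frac{t_N(f)-1-N^{k-1}}{(N-1)^2N^{k-2}}.
\end{equation}
These eigenvalues lie near
\[
\lambda_0=-\frac{N}{(N-1)^2},
\]
that is, near $-2$ or $-3/4$. In \cite[Section 8]{ma} Ma reports that for $k\leq100$ the number of eigenvalues of $C$ near $\lambda_0$ is exactly $\dim S_k(\SL)$, and he proposes to use this to compute $T_N$. The next theorem locates the whole spectrum.

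\begin{Thm}\label{spectrum}
Let $k\geq6$ be even, $d=\lfloor w/6\rfloor$ and $\kappa=(16/15)^{w/2}$. All eigenvalues of $C$ are real. Counted with algebraic multiplicity, they are
\begin{enumerate}
\item the numbers $\lambda_f$, where $f$ runs over a basis of eigenforms of $S_k(\SL)$;
\item the positive numbers $c_ac_{w-a}$, where $a\in I$ and $a\leq w/2$;
\item $\lceil d/2\rceil$ numbers greater than $\kappa/2$;
\item $\lfloor d/2\rfloor$ numbers less than $\lambda_0-\kappa/5$.
\end{enumerate}
\end{Thm}

\begin{cor}\label{isolation}
For every even $k\geq6$, the matrix $C$ is invertible and has exactly $\dim S_k(\SL)$ eigenvalues in the disc $|\lambda-\lambda_0|\leq1/4$. They are the numbers $\lambda_f$.
\end{cor}

Most of the work lies in Theorem \ref{spectrum}, whose proof has three steps.\\
Step $1$: We split off the symmetric polynomials and the period polynomials. What remains is the space of polynomials that are alternating in $x$, $y$ and $-x-y$.\\
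Step $2$: We compute the operator induced on this space. It is the quotient of a positive definite Hermitian form by a form of known signature, so its eigenvalues are real.\\
Step $3$: A convexity argument shows that the first form is exponentially larger than the second.

Theorem \ref{newforms} has a short proof: we identify $L_N$ with the trace to level one, and show that its vanishing already implies the Manin relations. Closely related earlier work includes the Eichler--Shimura theorem for $\Gamma_0(2)$ of Fukuhara and Yang \cite{fy}, the injectivity results for levels $2,3,5$ of Choie, Park and Zagier \cite{cpz}, and the newform theory for vector-valued period polynomials of Gaba and Popa \cite{gp}. The proofs of Theorems \ref{exact} and \ref{spectrum} separate symmetric and antisymmetric parts, a technique which Li and Liu \cite{ll} used for the kernel of Zagier's matrix in odd weight. Speyer \cite{speyer} used self-adjointness to prove that a similar operator on binary forms has real spectrum. The convexity in Step $3$ is that of Kempf and Ness \cite{kn}.

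\section{Period polynomials of newforms}\label{symbols}

We begin by recalling modular symbols, following \cite{merel} and \cite{pp}. For a matrix $\gamma=\mat abcd$ and $p\in V$, put $p|\gamma=p(ax+by,cx+dy)$. A modular symbol is a function $\phi\{\alpha,\beta\}\in V$ of two cusps $\alpha,\beta\in\mathbb P^1(\mathbb Q)$ such that $\phi\{\alpha,\beta\}+\phi\{\beta,\beta'\}=\phi\{\alpha,\beta'\}$. The group $\mathrm{GL}_2(\mathbb Q)$ acts on the right by
\[
(\phi|\gamma)\{\alpha,\beta\}=\phi\{\gamma\alpha,\gamma\beta\}|\gamma.
\]
Let $\mathcal M$ be the space of symbols fixed by $\Gamma_0(N)$. The matrices $\iota=\mat100{-1}$ and $\sigma=\mat0{-1}N0$ act on $\mathcal M$, and so does the trace
\[
\Tr\phi=\sum_{\gamma\in\Gamma_0(N)\backslash\SL}\phi|\gamma .
\]
The action of $\iota$ commutes with those of $\sigma$ and $\Tr$. Let $\mathcal M^+$ be the subspace fixed by $\iota$. We need three classical facts.

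\smallskip\noindent
(A) \emph{The Manin relations.} For $\phi\in\mathcal M$ and $\gamma=\mat abcd\in\SL$, the polynomial $P_{(c:d)}=(\phi|\gamma)\{0,\infty\}$ depends only on $(c:d)\in\mathbb P^1(\mathbb F_N)$. The map $\phi\mapsto(P_{(c:d)})$ is a bijection from $\mathcal M$ onto the set of families which satisfy
\begin{align}
&P_{(c:d)}(x,y)+P_{(d:-c)}(y,-x)=0,\label{two}\\
&P_{(c:d)}(x,y)=P_{(c:c+d)}(x-y,y)+P_{(c+d:d)}(x,y-x).\label{three}
\end{align}

\smallskip\noindent
(B) \emph{The Eichler--Shimura theorem} \cite[Theorem 2.1]{pp}. For $f\in S_k(\Gamma_0(N))$ put
\[
\phi_f\{\alpha,\beta\}=\int_\alpha^\beta f(z)(x-zy)^w\,dz,\qquad \phi_f^+=\tfrac12(\phi_f+\phi_f|\iota).
\]
Every element of $\mathcal M^+$ can be written as $\phi_f^++\psi$ for a unique $f$ and a unique boundary symbol $\psi$. Here a boundary symbol is one of the form $\psi\{\alpha,\beta\}=h(\beta)-h(\alpha)$, where $h(\gamma\alpha)|\gamma=h(\alpha)$ for all $\gamma\in\Gamma_0(N)$. This condition forces $h(\infty)\in\mathbb Cy^w$ and $h(0)\in\mathbb Cx^w$.

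\smallskip\noindent
(C) \emph{The trace criterion} \cite{li}. For $\det\gamma>0$ put $f|\gamma=(\det\gamma)^{k-1}(cz+d)^{-k}f(\gamma z)$, so that $\phi_f|\gamma=\phi_{f|\gamma}$. A form $f\in S_k(\Gamma_0(N))$ is new if and only if $\Tr f=\Tr(f|\sigma)=0$. Hence $f\in S_k^{\mathrm{new}}(N)^\varepsilon$ if and only if $\Tr f=0$ and $f|\sigma=\varepsilon N^{w/2}f$.

\begin{prop}\label{trace}
A symbol $\phi\in\mathcal M$ is determined by $\phi\{0,\infty\}$. The map $\phi\mapsto\phi\{0,\infty\}$ is an isomorphism from $\{\phi\in\mathcal M^+\mid\Tr\phi=0\}$ onto the space of even $p\in V$ with $L_Np=0$.
\end{prop}
\noindent{\bf Proof}:
Write $p=P_{(0:1)}$ and $P_j=P_{(1:j)}$. Relation \eqref{two} determines $P_0$ from $p$. Relation \eqref{three} at $(0:1)$ and at $(1:-1)$ then determines $P_1$ and $P_{-1}$. As $N\leq3$, these are all the components, which proves the first assertion. In particular $\phi\in\mathcal M^+$ if and only if $p$ is even. In that case the components are
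\begin{equation}\label{components}
P_0=-p(y,x),\qquad P_{\pm1}=p(x,x\pm y)-p(y,x\pm y).
\end{equation}
Therefore $(\Tr\phi)\{0,\infty\}=\sum P_{(c:d)}=L_Np$, and $\Tr\phi=0$ is equivalent to $L_Np=0$.

It remains to prove surjectivity. Let $p$ be even with $L_Np=0$, and define $P_0$ and $P_{\pm1}$ by \eqref{components}. Note that $P_{-1}(x,y)=P_1(x,-y)$. If $N=2$, then $P_1=p(y,x)-p(x,y)$ is even. So $P_{-1}=P_1$, and the family is well defined on $\mathbb P^1(\mathbb F_2)$.

For both values of $N$, evenness of $p$ gives the identities
\[
p(x,y)+P_0(y,-x)=0,\qquad P_1(x,y)+P_{-1}(y,-x)=0,
\]
which are the relations \eqref{two}. It also gives
\[
\begin{split}
p(x,y)&=p(x-y,y)+P_1(x,y-x),\\
P_0(x,y)&=P_1(x-y,y)+P_0(x,y-x),\\
P_{-1}(x,y)&=P_0(x-y,y)+p(x,y-x),
\end{split}
\]
which are the relations \eqref{three} at $(0:1)$, $(1:0)$ and $(1:-1)$. For $N=3$ one relation is left, at $(1:1)$. The sum of all four relations \eqref{three} reads
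\[
(L_3p)(x,y)=(L_3p)(x-y,y)+(L_3p)(x,y-x).
\]
This holds because $L_3p=0$, so the fourth relation follows from the other three. By (A), the family comes from a symbol. $\hfill\Box$\\

The solutions of \eqref{fricke} in $\mathbb Cx^w+\mathbb Cy^w$ are the multiples of
\[
e_\varepsilon=N^{w/2}x^w-\varepsilon y^w.
\]
From $L_Nx^w=N(x^w-y^w)$ and $L_Ny^w=y^w-x^w$ we get
\begin{equation}\label{eis}
L_Ne_\varepsilon=(N^{w/2+1}+\varepsilon)(x^w-y^w)\neq0.
\end{equation}

\noindent{\bf Proof of Theorem \ref{newforms}}:
If $\phi\in\mathcal M^+$ and $p=\phi\{0,\infty\}$, then $(\phi|\sigma)\{0,\infty\}=-p(y,Nx)$. So Proposition \ref{trace} identifies $W_N^\varepsilon$ with the space of $\phi\in\mathcal M^+$ such that
\[
\Tr\phi=0,\qquad \phi|\sigma=\varepsilon N^{w/2}\phi.
\]
Write $\phi=\phi_f^++\psi$ as in (B). Both $\Tr$ and $\sigma$ respect this decomposition, so $\phi$ satisfies the two conditions if and only if $\phi_f^+$ and $\psi$ do. For $\psi$, they say that $\psi\{0,\infty\}$ is a multiple of $e_\varepsilon$ killed by $L_N$. By \eqref{eis} this means $\psi=0$. For $\phi_f^+$, they say by (C) that $f\in S_k^{\mathrm{new}}(N)^\varepsilon$. Finally $\phi_f^+\{0,\infty\}=r_f^{\ev}$. $\hfill\Box$

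\begin{rem}\label{reading}
In \cite{ma}, evenness is indicated by the name $W^{\ev,0}_{N,\mathrm{new},\pm}$ of the space, and is not repeated among its equations. It cannot be dropped: for $(N,k,\varepsilon)=(2,4,-1)$ the polynomial $2x^2-3xy+y^2$ satisfies both equations. One may also read the conjecture for restricted polynomials $p\in V_0$, with $L_Np=0$ taken modulo $x^w-y^w$. By \eqref{eis}, $\pr$ maps $W_N^\varepsilon$ isomorphically onto that space, so the two readings are equivalent.
\end{rem}

\section{Exactness of the newform sequence}

In this section $k\geq6$. By the binomial theorem, \eqref{matrices} says that for $p\in V_0$
\begin{equation}\label{Mformula}
Mp=\frac{p(y/N,x)-p(y,x)}{N-1}+\pr\bigl(p(x,x+y)-p(y,x+y)\bigr).
\end{equation}
The eigenvalue equation is a single equation, and it ignores odd terms. We first show that it splits in two.

\begin{lem}\label{split}
A polynomial $p\in V_0$ is killed by $(N-1)M+1+\varepsilon N^{-w/2}$ if and only if it satisfies \eqref{fricke} and $\pr L_Np=0$.
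\end{lem}
\noindent{\bf Proof}:
The polynomials $P_1$ and $P_{-1}$ of \eqref{components} have the same even part. Hence \eqref{Mformula} gives
\[
\bigl((N-1)M+1+\varepsilon N^{-w/2}\bigr)p=\pr L_Np+N^{-w}h,\qquad h=p(y,Nx)+\varepsilon N^{w/2}p(x,y).
\]
Equation \eqref{fricke} says that $h=0$, so the two conditions are sufficient.

Suppose conversely that the left side is zero. Since $L_Np$ is antisymmetric, so is $h$. By its definition $h$ also satisfies $h(y,Nx)=\varepsilon N^{w/2}h(x,y)$. Together these give
\[
h(Nx,y)=-\varepsilon N^{w/2}h(x,y).
\]
Thus $(xy)^{w/2}$ is the only monomial that can occur in $h$, and antisymmetry forces $h=0$. Then $\pr L_Np=0$ as well. $\hfill\Box$\\

Next we recover the odd terms.

\begin{lem}\label{oddterms}
Let $p\in V$ be even and satisfy \eqref{fricke}. If $(L_Np)^{\ev}=0$ and $(N,k,\varepsilon)\neq(2,6,-1)$, then $L_Np=0$.
\end{lem}
\noindent{\bf Proof}:
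The polynomial $L_3p$ is even, so we may assume $N=2$. Put $g=L_2p$. It is antisymmetric and equal to its own odd part, so
\[
2g(x,y)=p(x,x+y)-p(y,x+y)-p(x,x-y)+p(y,x-y).
\]
Replace $(x,y)$ by $(x+y,x-y)$ and apply \eqref{fricke} to each of the four terms. This gives
\begin{equation}\label{rot}
g(x+y,x-y)=-\varepsilon2^{w/2}g(x,y).
\end{equation}

With $z=-x-y$, the definition of $L_2$ reads
\[
g(x,y)=\bigl(p(x,y)+p(x,z)\bigr)-\bigl(p(y,z)+p(y,x)\bigr).
\]
Therefore $g(x,y)+g(y,z)+g(z,x)=0$. As $g$ is odd and antisymmetric, we may rewrite this as $g(x,y)=g(y,x+y)-g(x,x+y)$. Put $G(t)=g(t,1)$, which is an odd polynomial, and take $x=(1-t)/2$ and $y=(1+t)/2$. By \eqref{rot} and $g(1,-t)=G(t)$ we obtain
\begin{equation}\label{dup}
G\Bigl(\frac{t+1}2\Bigr)+G\Bigl(\frac{t-1}2\Bigr)=-\varepsilon2^{-w/2}G(t).
\end{equation}

Suppose that $G\neq0$, and let $m$ be its degree. The leading coefficients in \eqref{dup} give $2^{1-m}=-\varepsilon2^{-w/2}$. So $\varepsilon=-1$ and $m=w/2+1$. By antisymmetry of $g$, the lowest exponent in $G$ is $w-m=m-2$, and $G$ is a multiple of $t^m-t^{m-2}$. The coefficients of $t^{m-2}$ in \eqref{dup} now give $\binom m2-4=-1$. Hence $m=3$ and $k=6$, which is the excluded case. $\hfill\Box$\\

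\noindent{\bf Proof of Theorem \ref{exact}}:
By Theorem \ref{newforms}, we must show that $\pr$ maps $W_N^\varepsilon$ isomorphically onto the kernel described in Lemma \ref{split}.

If $q\in W_N^\varepsilon$, then both $\pr q$ and $q-\pr q$ satisfy \eqref{fricke}, so the latter is a multiple of $e_\varepsilon$. By \eqref{eis}, $\pr q$ lies in the kernel, and it is zero only if $q=0$.

Conversely let $p$ lie in the kernel. Then $(L_Np)^{\ev}$ is a multiple of $x^w-y^w$. By \eqref{eis} there is $q\in p+\mathbb Ce_\varepsilon$ with $(L_Nq)^{\ev}=0$. Lemma \ref{oddterms} shows that $q\in W_N^\varepsilon$, and clearly $\pr q=p$. $\hfill\Box$

\section{The remaining eigenvalues}

We keep $k\geq6$, and put $z=-x-y$ and $\eta=N^{-w/2}$. For $F\in V$ write
\[
\widetilde F=F(x,-y)=F^{\ev}-F^{\od},\qquad \Sigma F=F(x,y)+F(y,z)+F(z,x).
\]
Let $\mathcal S$ be the space of antisymmetric $g\in V$ with $g(y,z)=g(x,y)$. The operator $\Sigma$ sends antisymmetric polynomials into $\mathcal S$. Let $\mathcal A\subseteq V_0$ be the subspace of antisymmetric polynomials, and put
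\[
K=(N-1)^2C+N+\eta^2.
\]
Theorem \ref{spectrum} will follow from

\begin{prop}\label{key}
The space $\mathcal A$ is stable under $K$, the map $\Sigma:\mathcal A\to\mathcal S$ is onto, and $K$ induces an operator $\overline K$ on $\mathcal S$. The space $\mathcal S$ has dimension $d$, and $\overline K$ is diagonalizable with real eigenvalues $\mu$. Of these, $\lceil d/2\rceil$ satisfy
\begin{equation}\label{pos}
\mu\geq\tfrac32(N-1)\bigl(1+\eta+(1-\eta)\kappa\bigr),
\end{equation}
and the other $\lfloor d/2\rfloor$ satisfy
\begin{equation}\label{neg}
\mu\leq\tfrac32(N-1)\bigl(1+\eta-(1-\eta)\kappa\bigr).
\end{equation}
\end{prop}

We start with a formula for $\overline K$. For $g\in\mathcal S$ put
\[
Ag=\Sigma\widetilde g,\qquad Jg=3^{-w/2}g(x-y,y-z),
\]
and let $\rho=\frac1{\sqrt2}\mat111{-1}$. Since $\widetilde g$ is antisymmetric, $A$ preserves $\mathcal S$. We will see in Lemma \ref{forms} that $J$ does too.

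\begin{lem}\label{induced}
Let $p\in\mathcal A$ and $g=\Sigma p$. Then $Kp\in\mathcal A$ and $\Sigma Kp=\overline Kg$, where
\[
\overline Kg=\begin{cases}\Sigma\bigl(g^{\ev}-\eta\,g^{\od}|\rho\bigr)&\text{if }N=2,\\[2pt] 4g+(1-\eta J)(A-1)g&\text{if }N=3.\end{cases}
\]
\end{lem}
\noindent{\bf Proof}:
By \eqref{matrices} we have $(N-1)Cp=M\bigl(p(x,y/N)-p(x,y)\bigr)$. Put
\[
Q=p(Nx,y)+p(x,Ny),\qquad R=p(Nx,x+y)+p(x+y,Ny).
\]
As $p$ is even and antisymmetric, \eqref{Mformula} gives
\[
(N-1)^2Cp=\eta^2Q-(1+\eta^2)p+(N-1)\pr\bigl(\eta^2R+g-p\bigr).
\]
Thus
\[
Kp=\pr\bigl((N-1)g+\eta^2Q+(N-1)\eta^2R\bigr),
\]
which is antisymmetric. For any antisymmetric $F$, the difference $F^{\ev}-\pr F$ is a multiple of $x^w-y^w$, which $\Sigma$ kills. Moreover $R=-p(z,Nx)-p(Ny,z)$, so $\Sigma R=-\Sigma Q$. It follows that
\begin{equation}\label{SK}
\Sigma Kp=(N-1)\Sigma g^{\ev}+\eta^2\,\Sigma\bigl((N-1)R^{\ev}-R\bigr).
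\end{equation}

Let $N=2$. The last bracket in \eqref{SK} is $-R^{\od}$. With $u=x+y$ and $v=x-y$ we have
\[
\begin{split}
g(u,v)&=p(u,v)+p(v,2x)+p(2x,u),\\
g(u,-v)&=p(u,v)+p(v,2y)+p(2y,u).
\end{split}
\]
The difference of these two lines is $R-\widetilde R$. Hence $R^{\od}=g^{\od}(u,v)=\eta^{-1}g^{\od}|\rho$, and the formula follows.

Let $N=3$. The last bracket in \eqref{SK} is $\widetilde R=p(3x,x-y)+p(x-y,3y)$. Now put $u=x-y$ and $v=y-z$, so that $v-u=3y$. A cyclic permutation of $(x,y,z)$ turns $p(3x,u)$ into $p(3y,v)$, and
\[
p(u,3y)+p(3y,v)=p(u,v)-g(u,-v).
\]
Cyclic permutations of $(x,y,z)$ permute $(u,v,-u-v)$ cyclically. Summing over them, we get
\[
\Sigma\widetilde R=g(u,v)-(Ag)(u,v)=\eta^{-1}J(1-A)g.
\]
Also $2\Sigma g^{\ev}=(3+A)g$. So \eqref{SK} equals $(3+A)g+\eta J(1-A)g$, as claimed. $\hfill\Box$\\

Give $V$ the Hermitian inner product for which the monomials are orthogonal and $\|x^ay^{w-a}\|^2=\binom wa^{-1}$. For every complex matrix $\gamma$ we have
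\begin{equation}\label{adjoint}
\langle F|\gamma,G\rangle=\langle F,G|\gamma^*\rangle.
\end{equation}
Indeed, the $w$-th powers of linear forms span $V$, and for them \eqref{adjoint} follows from
\[
\langle(a_1x+a_2y)^w,(b_1x+b_2y)^w\rangle=(a_1\bar b_1+a_2\bar b_2)^w.
\]
We also use the indefinite Hermitian form
\[
B(F,G)=\langle F,\widetilde G\rangle=\langle F^{\ev},G^{\ev}\rangle-\langle F^{\od},G^{\od}\rangle.
\]
Let $\tau=e^{\pi i/6}$, $\omega=e^{2\pi i/3}$ and $\Theta=\mat\tau{\bar\tau}{\bar\tau}\tau$. For $1\leq j\leq d$ put
\[
G_j=(xy)^{w/2-3j}(x^{6j}-y^{6j}),\qquad g_j=G_j|\Theta.
\]

\begin{lem}\label{forms}
\begin{enumerate}
\item For $F\in V$ and $g\in\mathcal S$ we have $B(\Sigma F,g)=3B(F,g)$.
\item The $g_j$ form a basis of $\mathcal S$ which is orthogonal for $B$, and
\[
B(g_j,g_j)=(-1)^{j-1}3^{w/2}\|G_j\|^2,\qquad Jg_j=(-1)^jg_j.
\]
\end{enumerate}
\end{lem}
\noindent{\bf Proof}:
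(1) We have $\Sigma F=F+F|U+F|U^2$ with $U=\mat01{-1}{-1}$. The three numbers $x,-y,y-x$ have sum zero, so
\[
\widetilde g|U^*=g(-y,y-x)=g(x,-y)=\widetilde g.
\]
Now apply \eqref{adjoint}.

(2) Write $g=G|\Theta=G(X,Y)$, where $X=\tau x+\bar\tau y$ and $Y=\bar\tau x+\tau y$. Exchanging $x$ and $y$ exchanges $X$ and $Y$. The substitution $(x,y)\mapsto(y,z)$ sends $(X,Y)$ to $(\omega X,\bar\omega Y)$. So $g\in\mathcal S$ if and only if $G$ is antisymmetric and the two exponents of each of its monomials agree modulo $3$. As $w$ is even, they then agree modulo $6$. Hence the $g_j$ form a basis.

The substitution $(x,y)\mapsto(x-y,y-z)$ multiplies $X$ by $1-\omega=\sqrt3\,\bar\tau$ and $Y$ by $\sqrt3\,\tau$. This gives $Jg_j=(-1)^jg_j$. Finally $\Theta\iota\Theta^*=i\sqrt3\mat01{-1}0$, so
\[
G_j|\Theta\iota\Theta^*=(-3)^{w/2}G_j(y,-x)=(-1)^{j-1}3^{w/2}G_j.
\]
By \eqref{adjoint} we have $B(g_j,g_l)=\langle G_j|\Theta\iota\Theta^*,G_l\rangle$, and the $G_j$ are orthogonal. $\hfill\Box$\\

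For $g=G|\Theta\in\mathcal S$ put $\nu(g)=3^{w/2}\|G\|^2$. Lemma \ref{forms} shows that
\begin{equation}\label{nu}
|B(g,g)|\leq\nu(g),\qquad B(Jg,g)=-\nu(g).
\end{equation}
The following inequality is responsible for the size of the eigenvalues.

\begin{lem}\label{gap}
For all $g\in\mathcal S$ we have $\|g\|^2\geq\kappa\,\nu(g)$.
\end{lem}
\noindent{\bf Proof}:
Write $g=G|\Theta$. For complex $t$ with $|t|<1$, put
\[
H_t=\begin{pmatrix}1&t\\ \bar t&1\end{pmatrix},\qquad \Phi(t)=(1-|t|^2)^{-w/2}\langle G|H_t,G\rangle.
\]
Since $\Theta\Theta^*=2H_{1/2}$, we have $\Phi(1/2)=3^{-w/2}\|g\|^2$. Since $G$ is fixed by $\mathrm{diag}(\omega,\bar\omega)$, we have $\Phi(\omega t)=\Phi(t)$.

We claim that on any line segment in the unit disc, $\Phi$ takes its maximum at an endpoint. Diagonalize simultaneously the two positive definite forms given by the endpoints. Along the segment we then have $H_t=\gamma\,\mathrm{diag}(u_1,u_2)\gamma^*$, where $\gamma$ is fixed and $u_1,u_2$ are positive affine functions of the parameter. Let $m_a\geq0$ be the squared norm of the term in $x^ay^{w-a}$ of $G|\gamma$. By \eqref{adjoint} and $\det H_t=1-|t|^2$,
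\[
\Phi(t)=|\det\gamma|^{-w}\sum_{a=0}^wm_a\,(u_1/u_2)^{a-w/2}.
\]
This is a convex function of $\log(u_1/u_2)$, and $u_1/u_2$ is monotone along the segment. The claim follows.

Consequently $\Phi\leq\Phi(1/2)$ on the triangle with vertices $1/2$, $\omega/2$ and $\bar\omega/2$. This triangle contains the circle $|t|=1/4$, over which we now average. The coefficient of $x^by^{w-b}$ in
\[
x^ay^{w-a}|H_t=(x+ty)^a(\bar tx+y)^{w-a}
\]
is a combination of terms $t^r\bar t^{\,s}$ with $r-s=a-b$. So its average is zero if $b\neq a$. If $b=a$, it equals $\sum_r\binom ar\binom{w-a}r|t|^{2r}\geq1$. Therefore the average of $\langle G|H_t,G\rangle$ is at least $\|G\|^2$, and
\[
3^{-w/2}\|g\|^2=\Phi(1/2)\geq(16/15)^{w/2}\|G\|^2.
\]
This is the stated inequality. $\hfill\Box$\\

\noindent{\bf Proof of Proposition \ref{key}}:
By Lemma \ref{forms}, $\dim\mathcal S=d$, and $B$ has signature $(\lceil d/2\rceil,\lfloor d/2\rfloor)$ on $\mathcal S$. For nonzero $g\in\mathcal S$ write $n=\|g\|^2$, $\beta=B(g,g)$ and $\nu=\nu(g)$. By \eqref{nu} and Lemma \ref{gap},
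\begin{equation}\label{chain}
n\geq\kappa\nu\geq\kappa|\beta|.
\end{equation}
In particular $B(\Sigma g^{\ev},g)=3\|g^{\ev}\|^2=\frac32(n+\beta)>0$. So $g\mapsto\Sigma g^{\ev}=\Sigma\pr g$ is a bijection of $\mathcal S$, and $\Sigma:\mathcal A\to\mathcal S$ is onto. By Lemma \ref{induced}, $K$ preserves $\mathcal A$ and induces $\overline K$.

We use the following fact. Let $B'$ be a nondegenerate Hermitian form of signature $(d_+,d_-)$, and let $T$ be an operator such that $B'(Tg,h)$ is a positive definite Hermitian form. Then $T$ is diagonalizable, with $d_+$ positive and $d_-$ negative eigenvalues, and the eigenvalue of an eigenvector $g$ has the sign of $B'(g,g)$. To see this, diagonalize the two forms simultaneously.

\smallskip
\textbf{Case I:} $N=2$. For $g\in\mathcal S$ the polynomial $g^{\od}$ is antisymmetric, so $g^{\od}|\rho$ is odd. By Lemmas \ref{induced} and \ref{forms}, for $g,h\in\mathcal S$,
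\[
B(\overline Kg,h)=3\langle g^{\ev},h^{\ev}\rangle+3\eta\langle g^{\od}|\rho,h^{\od}\rangle.
\]
The matrix $\rho$ is symmetric and orthogonal. Hence this form is Hermitian, and
\begin{equation}\label{lower}
B(\overline Kg,g)\geq3\|g^{\ev}\|^2-3\eta\|g^{\od}\|^2=\tfrac32\bigl((1+\eta)\beta+(1-\eta)n\bigr).
\end{equation}
The right side is positive. For $w<12$ this holds because $d\leq1$ and so $\beta>0$. For $w\geq12$ it follows from \eqref{chain}, since $\eta\leq1/64$ and $\kappa\geq(16/15)^6>1.47$.

The fact above thus applies to $B'=B$ and $T=\overline K$. If $\overline Kg=\mu g$, the left side of \eqref{lower} is $\mu\beta$. Divide by $\beta$ and use \eqref{chain}. This gives \eqref{pos} if $\beta>0$, and \eqref{neg} if $\beta<0$.

\smallskip
\textbf{Case II:} $N=3$. Put $B'(g,h)=B((1+\eta J)g,h)$. By Lemma \ref{forms}, this is a Hermitian form on $\mathcal S$ with the same signature as $B$. The same lemma gives $J^2=1$ and $B(Ag,h)=3\langle g,h\rangle$. So by Lemma \ref{induced},
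\[
B'((\overline K-4)g,h)=(1-\eta^2)\bigl(3\langle g,h\rangle-B(g,h)\bigr),
\]
which is positive definite. The fact above applies to $T=\overline K-4$. If $\overline Kg=\mu g$, then by \eqref{nu}
\[
\mu-4=(1-\eta^2)\,\frac{3n-\beta}{\beta-\eta\nu}.
\]

If $\beta>\eta\nu$, the fraction is at least $(3\kappa-1)/(1-\eta)$. Then $\mu\geq3+3\kappa$, which implies \eqref{pos} because $\kappa\geq1$. If $\beta<\eta\nu$, then
\[
\frac{3n-\beta}{\eta\nu-\beta}=1+\frac{3n-\eta\nu}{\eta\nu-\beta}\geq1+\frac{3\kappa-\eta}{1+\eta}=\frac{3\kappa+1}{1+\eta}.
\]
So $\mu\leq3+\eta-3(1-\eta)\kappa$, which implies \eqref{neg}. $\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{spectrum}}:
Let $\mathcal W$ be the kernel of $\Sigma$ on $\mathcal A$. By Proposition \ref{key}, $C$ preserves the filtration
\[
0\subseteq\mathcal W\subseteq\mathcal A\subseteq V_0 .
\]

The space $\mathcal W$ is by definition the space of restricted even period polynomials of level one. By the Eichler--Shimura theorem \cite{kz}, $f\mapsto\pr r_f$ is an isomorphism from $S_k(\SL)$ onto $\mathcal W$. So by \eqref{hecke}, $\mathcal W$ contributes the eigenvalues (1), which are real.

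By \eqref{Mformula}, $C(x^ay^{w-a})\equiv c_ac_{w-a}x^ay^{w-a}$ modulo $\mathcal A$. So $V_0/\mathcal A$ contributes the eigenvalues (2).

The quotient $\mathcal A/\mathcal W\cong\mathcal S$ contributes the numbers
\[
\lambda=\lambda_0+\frac{\mu-\eta^2}{(N-1)^2},
\]
where $\mu$ runs over the eigenvalues of $\overline K$. An eigenvalue of the kind \eqref{pos} occurs only for $w\geq6$, so that $\eta\leq1/8$. Then $\mu-\eta^2\geq(N-1)(\frac32+\frac{21}{16}\kappa)$. This gives $\lambda\geq\frac{21}{16}\kappa-\frac12$ for $N=2$, and $\lambda\geq\frac{21}{32}\kappa$ for $N=3$. In both cases $\lambda>\kappa/2$.

An eigenvalue of the kind \eqref{neg} occurs only for $w\geq12$, so that $\eta\leq1/64$ and $\kappa>1.47$. Then
\[
\mu\leq-\frac32(N-1)\Bigl(\frac{63}{64}-\frac{65}{64\cdot1.47}\Bigr)\kappa<-\frac25(N-1)\kappa,
\]
and therefore $\lambda<\lambda_0-\kappa/5$. $\hfill\Box$\\

\noindent{\bf Proof of Corollary \ref{isolation}}:
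If $S_k(\SL)\neq0$, then $w\geq10$. Deligne's bound $|t_N(f)|\leq2N^{(w+1)/2}$ \cite{deligne} gives
\[
|\lambda_f-\lambda_0|\leq N^{-w}\bigl(2N^{(w+1)/2}+1\bigr)<\tfrac1{10}.
\]
The eigenvalues (2) and (3) are positive, while $\lambda_0\leq-3/4$. The eigenvalues (4) occur only when $\kappa>1.47$, so they are less than $\lambda_0-1/4$. Thus the disc contains exactly the eigenvalues (1), and no eigenvalue is zero. $\hfill\Box$

\begin{rem}
By \eqref{coaction}, the entries of $C$ are values of linear functionals on depth-graded motivic double zeta values. Since $C$ is invertible, the elements $\zeta^{\mathfrak m}\binom{n_1,n_2}{\xi,\xi^{-1}}$ with $n_1,n_2\geq3$ odd and $n_1+n_2=k$ are linearly independent over $\mathbb Q$ modulo lower depth.
\end{rem}

\end{document}
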